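# SU(N) Mott Insulators at Large N: An Emergent Fermi Gas and the Law of Adiabatic Cooling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the low-temperature thermodynamics of the SU(N) Heisenberg antiferromagnet on the hypercubic lattice, in any dimension $d$, when the number $k=N/n$ of sites needed for a singlet is large. The filling $n$ is arbitrary and includes one atom per site. We prove that the free energy, at temperatures of order $nk^{-2/d}$ times the exchange, converges to that of spinless fermions of uniform density in an optimized magnetic field. Above an explicit fraction of the Fermi temperature, the limit is exactly the ideal Fermi gas. Adiabatic loading at any fixed entropy per atom therefore cools the $n=1$ insulator below the exchange scale at least as fast as $N^{-2/d}$. On the square lattice the ground-state energy per site is $-2+c_2/N+o(1/N)$, with $16\pi/9\le c_2\le2\pi$.

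## I. Introduction

An ultracold gas has no thermostat. Its entropy is fixed when evaporation ends, and its temperature in an optical lattice depends on how much entropy the lattice phase can hold. Fermionic alkaline-earth atoms are attractive in this respect, because their SU(N)-symmetric nuclear spins can store a large amount of it.

In their review of these gases, Cazalilla and Rey [1] left two questions open about the Mott regime. The first is whether a large $N$ brings the system below the exchange scale, where magnetism begins. Their evidence for this was one-dimensional. The second is whether the solvable large-$N$ theory, which has a number of atoms per site proportional to $N$, says anything about one atom per site.

Here we answer the first question in every dimension, and the second for the leading nontrivial term of the free energy. The results are theorems about the limit $k\to\infty$, taken after the thermodynamic limit.

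Section II introduces the model and recalls earlier work. Section III states the scaling limit and compares it with the ideal gas. Section IV draws the consequences for cooling and for the ground state, and Section V lists what remains open. Appendix A collects the group theory, and Appendices B, C and D contain the proofs.

## II. The SU(N) Heisenberg model

### A. Definitions

Each site of a cube of side $L$ holds $n$ atoms in the antisymmetric representation of SU(N). There are $M=nL^d$ atoms, and we set $k=N/n$. In units of the exchange $J=2t_g^2/U_{gg}$, with $k_B=1$,

$$H=\sum_{\langle x,y\rangle}\ \sum_{i\in x,\ i'\in y}(1+P_{ii'}),\tag{1}$$

where $P_{ii'}$ exchanges the nuclear spins of two atoms. This is the Hamiltonian $\sum S^\beta_\alpha(x)S^\alpha_\beta(y)$ of Ref. [1] plus a constant.

Let $F_L$ be the free energy with open boundaries, and $f(T)$ the free energy per atom in the thermodynamic limit. Every bond term lies between $0$ and $2n^2$, so tiling with cubes gives

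$$F_L/M\le f\le F_L/M+2dn/L.\tag{2}$$

The relevant temperature scale will be

$$T_0=n\,k^{-2/d}.$$

### B. Background and precedents

Cooling by a large nuclear spin was predicted for temperatures above the hopping scale [2] and then observed [3]. Antiferromagnetic correlations have since been measured for $N=6$ [4]. Below the exchange scale, the chain is understood through its exact solution and Monte Carlo simulations [5,6]. In higher dimensions, high-temperature series, cluster expansions and simulations indicate that the advantage of large $N$ persists [7,8]. We know of no derivation of its asymptotic law.

For ground states, Hermele, Gurarie and Rey [9,10] took $N\to\infty$ at fixed $k$, where a fermionic mean-field theory becomes exact. On the square lattice they established valence cluster states for $k\le4$. They found an Abelian chiral spin liquid numerically for $5\le k\le8$, and conjectured it for all $k\ge5$. Their method does not control $n=1$.

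Our starting point is the transposition of Young diagrams, which turns Eq. (1) into a ferromagnet. It is classical, and was recently applied to finite clusters by Gozel and Nataf [11]. Ideal-gas limits have been proved in different settings, namely for the ferromagnet at fixed spin [12] and for Bose gases with many species [13].

## III. An emergent Fermi gas

### A. The scaling limit

Let $Q_R=(0,R)^d$. By a *field* we mean a map $p$ from $Q_R$ to the rank-one projectors on $\ell^2$ that belongs to $H^1$ in the Hilbert–Schmidt norm. We define

$$\mathcal E[p]=\frac12\int_{Q_R}\mathrm{Tr}\,(\nabla p)^2,\qquad \gamma_p=\int_{Q_R}p,\qquad \mathcal S[p]=\mathrm{Tr}\,h(\gamma_p),$$

with $h(t)=-t\ln t-(1-t)\ln(1-t)$. A field is *admissible* if $\gamma_p\le1$. Minimizing over admissible fields gives

$$\varphi_R(\theta)=R^{-d}\inf_p\big(\mathcal E[p]-\theta\,\mathcal S[p]\big).\tag{3}$$

To interpret this, write $p=|z\rangle\langle z|$. Then $\mathcal E=\int|(\nabla-iA)z|^2$, where $A=\mathrm{Im}\langle z,\nabla z\rangle$ is the vector potential that minimizes this integral. The components of $z$ are fermion orbitals of total density one, and $\gamma_p\le1$ is the Pauli principle. Thus Eq. (3) is a continuum form of the mean-field theory of Refs. [9,10].

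**Theorem 1.** *For all $d\ge1$ and $\theta\ge0$, the limit $\varphi(\theta)=\lim_{R\to\infty}\varphi_R(\theta)$ exists. Along any sequence of pairs $(N,n)$ with $k\to\infty$,*

$$f(\theta T_0)/T_0\ \longrightarrow\ \varphi(\theta).\tag{4}$$

Appendix C shows that $\liminf f/T_0\ge\varphi_R$ for every $R$. Appendix D shows that $\limsup f/T_0\le\liminf_R\varphi_R$. Together these prove the theorem.

The mechanism is as follows. After transposition, the low-energy states are smooth ferromagnetic textures $p(x)$. The rows of their Young diagrams have lengths close to $N$ times the eigenvalues of $\gamma_p$. No row can exceed $N$, which gives the Pauli principle. The dimension of the SU(N) multiplet gives the entropy $\mathcal S$.

### B. Comparison with the ideal gas

Spinless fermions with dispersion $q^2$ have the following pressure and, at unit density, free energy:

$$\mathcal P(\mu,\theta)=\theta\!\int\!\frac{d^dq}{(2\pi)^d}\ln\!\big(1+e^{(\mu-q^2)/\theta}\big),\qquad \varphi_{\rm id}(\theta)=\sup_\mu\,[\mu-\mathcal P(\mu,\theta)].$$

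Their Fermi energy is $\epsilon_F=4\pi\,\Gamma(1+d/2)^{2/d}$. Let $\theta_*$ and $s_*$ be the temperature and entropy per particle at which $\mu=\theta$:

$$\theta_*=4\pi\,[-\mathrm{Li}_{d/2}(-e)]^{-2/d},\qquad s_*=\Big(1+\frac d2\Big)\frac{\mathrm{Li}_{1+d/2}(-e)}{\mathrm{Li}_{d/2}(-e)}-1 .$$

For $d=2$, $\theta_*\approx0.76\,\epsilon_F$ and $s_*\approx1.75$. For $d=3$, $\theta_*\approx0.61\,\epsilon_F$ and $s_*\approx2.18$.

**Theorem 2.** *(a) If $\theta\ge\theta_*$, or if $d=1$, then $\varphi(\theta)=\varphi_{\rm id}(\theta)$.*

*(b) For all $\theta\ge0$, with $c=(4/3)^{1/d}$,*

$$c^{-1}\varphi_{\rm id}(c\theta)\le\varphi(\theta)\le\varphi_{\rm id}(\theta).\tag{5}$$

*(c) For $d=2$, $16\pi/9\le\varphi(0)\le2\pi$.*

The proof is in Appendix B.

The chain provides an independent check. For $d=n=1$ we obtain a ground-state energy $\langle P\rangle\simeq-1+\pi^2/(3N^2)$ and a low-temperature entropy $s\simeq N^2T/6$. Both agree with the large-$N$ form of the exact solution [5].

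## IV. Consequences for atoms in optical lattices

### A. Cooling on the lattice

At entropy $s$ per atom, the energy per atom is $u(s)=\sup_{T\ge0}[f(T)+Ts]$, and the temperature $T(s)$ is a maximizer. Let $u_{\rm id}(s)$ and $\theta_{\rm id}(s)$ be the same quantities for the ideal gas.

**Corollary.** *Fix $s>0$ and let $k\to\infty$. Then $u(s)/T_0$ converges to a limit $\bar u(s)$, and*

$$(3/4)^{1/d}\,u_{\rm id}(s)\le\bar u(s)\le u_{\rm id}(s).\tag{6}$$

*If $s\ge s_*$ or $d=1$, then $\bar u=u_{\rm id}$ and $T(s)/T_0\to\theta_{\rm id}(s)$. If $s<s_*$, then $\limsup T(s)/T_0\le\theta_*$.*

*Proof.* The functions $f(\theta T_0)/T_0$ are concave and nonincreasing. Their limit $\varphi$ shares these properties, so it is continuous and the convergence is locally uniform. Moreover, $\varphi+\theta s\le\varphi_{\rm id}+\theta s\to-\infty$ as $\theta\to\infty$. Hence the suprema converge, and the maximizers accumulate only at maximizers of $\varphi+\theta s$.

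Equation (6) is the Legendre transform of Eq. (5). For $s\ge s_*$ or $d=1$, the unique maximizer of $\varphi_{\rm id}+\theta s$ lies where $\varphi=\varphi_{\rm id}$. It is therefore also the unique maximizer of $\varphi+\theta s$. The last claim follows because $T(s)$ is nondecreasing. ∎

For one atom per site and $s\ge s_*$, the cooling law is thus

$$k_BT\simeq\frac{2t_g^2}{U_{gg}}\ \frac{\theta_{\rm id}(s)}{N^{2/d}}.\tag{7}$$

At large $s$, the Sackur–Tetrode formula gives $\theta_{\rm id}\simeq4\pi e^{2(s-1)/d-1}$.

Strong magnetic correlations accompany the cooling. In an equilibrium state with the symmetries of the lattice, $\langle1+P_{ii'}\rangle=u(s)/(dn)$ on every bond. The triangle inequality (A3) then gives, for atoms at sites $x$ and $y$,

$$\langle P_{ii'}\rangle\le-1+\frac{\bar u(s)+o(1)}{d}\,\frac{|x-y|_1^2}{k^{2/d}}.$$

At any fixed entropy, the spins are therefore almost perfectly antisymmetric over all distances much smaller than $k^{1/d}$.

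### B. The ground state

For $n=1$, the ground-state energy per site of $\sum P_{xy}$ is

$$-d+c_d\,N^{-2/d}+o(N^{-2/d}),\qquad c_d=\varphi(0).$$

The convergence in Theorem 1 is uniform in $n$. Hence the same constant $c_d$ governs the large-$k$ behavior of the solvable limit of Refs. [9,10]. At this order, their mean-field energy is exact for one atom per site.

A product of $k$-site singlets has $\langle1+P\rangle\ge1$ on the bonds between clusters. It costs at least of order $nk^{-1/d}$ per atom, so it is far from optimal at large $k$.

In $d=2$, the chiral spin liquid corresponds to a filled Landau level, with $\mathrm{Tr}\,p(x)p(y)=e^{-\pi|x-y|^2}$. Its energy density is $2\pi$, the same as that of the Fermi sea. By Theorem 2(c), no state can lower this coefficient by more than one ninth.

## V. Summary and Outlook

At large $k$ and low temperature, the SU(N) Mott insulator has the thermodynamics of a dilute Fermi gas, with Fermi temperature $\epsilon_F\,nJk^{-2/d}$. This determines how far a large nuclear spin can cool it.

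Three things are not achieved here.

1. We give no rate of convergence and do not include a trap, so we make no quantitative claim for $N=6$ or $10$.
2. For $d\ge2$ and $\theta<\theta_*$, we identify $\varphi$ exactly through Eq. (3) but only bound its value. The equality $\varphi=\varphi_{\rm id}$ would follow from the Berezin–Li–Yau inequality for arbitrary magnetic fields. To our knowledge, that inequality is established only for constant fields [14].
3. The chiral spin liquid and the Fermi sea have the same energy at this order, so we do not decide between them.

## Appendix A: Digest of Young diagrams and transpositions

We write $[\lambda]$ for the irreducible representation of the symmetric group $S_M$ with rows $\lambda_1\ge\lambda_2\ge\dots$. The transposed diagram is $\lambda'$, the corresponding unitary-group representation is $W_\lambda$, and $\tau_{ii'}$ is a transposition. The standard facts used below can be found in Ref. [15]. The letter $C$ in estimates denotes constants independent of $N$ and $n$.

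**Duality.** Schur–Weyl duality and $[\lambda']=\mathrm{sgn}\otimes[\lambda]$ give

$$(\mathbb C^N)^{\otimes M}=\bigoplus_{\lambda_1\le N}(\mathrm{sgn}\otimes[\lambda])\otimes W_{\lambda'}(\mathbb C^N).$$

Thus $1+P_{ii'}$ acts as $1-\tau_{ii'}$ on $[\lambda]$. Antisymmetry on a site becomes symmetry.

**Dimensions.** For each fixed $r$,

$$N\sum_{j\le r}h(\lambda_j/N)-C_r\ln N\le\ln\dim W_{\lambda'}(\mathbb C^N)\le N\sum_jh(\lambda_j/N).\tag{A1}$$

The upper bound holds because $W_{\lambda'}\subset\bigotimes_j\wedge^{\lambda_j}\mathbb C^N$.

For the lower bound, deleting the rows beyond the $r$th cannot increase any factor in Weyl's dimension formula. With $r$ rows and $l_j=\lambda_j+r-j$, the hook-content formula gives the dimension as

$$\prod_{j<j'}(l_j-l_{j'})\prod_j\frac{(N+j-1)!}{l_j!\,(N+r-1-l_j)!}\ \ge\ (N+r)^{-r^2}\prod_j\binom N{\lambda_j}.$$

Stirling's formula finishes the bound.

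**Subsystems.** On a diagram $\xi$ with $m$ boxes, the sum of all transpositions equals the total content, which is at most $m(\xi_1-1)/2$. Summing over ordered pairs,

$$\sum_{i\ne i'}(1-\tau_{ii'})\ge m(m-\xi_1).\tag{A2}$$

Next, split the atoms into at most $r$ blocks $B$, and suppose that $\bigotimes_B[\xi^B]$ occurs in $[\lambda]$. By the Littlewood–Richardson rule, $\lambda$ dominates the union of the rows of the $\xi^B$. Hence $\sum_{j\le r}\lambda_j\ge\sum_B\xi_1^B$.

**A triangle inequality.** In a state that is symmetric on each site, put $D(x,y)=\langle1-\tau_{ii'}\rangle$ for $i\in x$ and $i'\in y$. Then $D(x,x)=0$ and

$$\sqrt{D(x,y)}\le\sqrt{D(x,x')}+\sqrt{D(x',y)}.\tag{A3}$$

This is the three-site case of the octopus inequality and the moving-particle lemma [16].

To check it, use $\langle1-\tau\rangle=\frac12\|(1-\tau)\psi\|^2$ and decompose $\psi$ under $S_3$. The inequality is immediate in the trivial and sign representations. In the remaining one, $1-\tau_{12}=|e_1-e_2\rangle\langle e_1-e_2|$, so it is the ordinary triangle inequality. Minkowski's inequality recombines the components.

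Now let $B$ be a rectangular block with sides at most $\ell$, and join any two of its sites by changing one coordinate at a time. Each path has at most $d\ell$ bonds, and each bond is used by at most $\ell|B|$ ordered pairs. Therefore

$$\sum_{x,y\in B}D(x,y)\le d\,\ell^2|B|\sum_{\langle x,y\rangle\subset B}D(x,y).\tag{A4}$$

## Appendix B: Fermions in an arbitrary magnetic field

### 1. Spectral bounds

Let $H_A=(-i\nabla-A)^2$, with Dirichlet conditions on a bounded open set $\Omega$. For $t>0$,

$$\mathrm{Tr}\,(t-H_A)_+^\sigma\le\kappa\,|\Omega|\int\frac{d^dq}{(2\pi)^d}\,(t-q^2)_+^\sigma\tag{B1}$$

holds in the following cases.

- **$\sigma=3/2$, $\kappa=1$.** This is the magnetic Lieb–Thirring inequality of Laptev and Weidl [17], applied to the potential $t1_\Omega$.
- **$\sigma=1$, $\kappa=2/\sqrt3$.** Read and Schulz [18] prove the one-dimensional Lieb–Thirring inequality of exponent one, for operator-valued potentials, with $2/\sqrt3$ times the semiclassical constant. As in Refs. [17,19], gauge away $A_1$, apply their inequality along $x_1$, and use the first case in the other variables.
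- **$\sigma=1$, $\kappa=1$, $d=1$.** Here $A$ is a pure gauge, and Eq. (B1) is Berezin's inequality [20].

Let $\mathcal F(E)=\theta\ln(1+e^{(\mu-E)/\theta})$. It is a positive superposition of the functions $(t-E)_+$. Hence

$$\mathrm{Tr}\,\mathcal F(H_A)\le\kappa\,|\Omega|\,\mathcal P(\mu,\theta)\tag{B2}$$

with $\kappa=2/\sqrt3$, or with $\kappa=1$ if $d=1$.

We claim that $\kappa=1$ is also allowed whenever $\mu\le\theta$. Fractional integration gives

$$\mathcal F(E)=\frac{\theta^{-3/2}}{\Gamma(5/2)}\int_0^\infty(t-E)_+^{3/2}\,G\Big(\frac{\mu-t}\theta\Big)dt,\qquad G(x)=-\mathrm{Li}_{-3/2}(-e^x).$$

So it suffices to show that $G\ge0$ on $(-\infty,1]$.

For $x\le0$, $G$ is the half-order integral from $-\infty$ of $e^x(1-e^x)/(1+e^x)^3$, which is nonnegative there. For $0\le x\le1$, we use $\mathrm{Li}_a(e^y)=\Gamma(1-a)\sum_{m\in\mathbb Z}(2\pi im-y)^{a-1}$, valid for $a<0$. It gives

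$$G(x)=2\Gamma(\tfrac52)\sum_{m=1,3,5,\dots}\frac{\cos\big(\frac\pi4+\frac52\arctan\frac{x}{m\pi}\big)}{(x^2+m^2\pi^2)^{5/4}}.$$

Every term is positive because $\tan(\pi/10)>1/\pi$.

### 2. From projectors to orbitals

Let $p$ be a field defined near $\bar\Omega$, with energy density $\mathfrak e=\frac12\mathrm{Tr}(\nabla p)^2$. Let $0\le\chi\le1$ be Lipschitz and vanish outside $\Omega$, and suppose that $\gamma=\int\chi^2p\le1$. We claim that

$$\int\big(\chi^2\mathfrak e+|\nabla\chi|^2\big)-\mu\,\mathrm{Tr}\,\gamma-\theta\,\mathrm{Tr}\,h(\gamma)\ge-\kappa\,|\Omega|\,\mathcal P(\mu,\theta).\tag{B3}$$

A global gauge need not exist, so we construct one outside a negligible set.

Let $v$ have independent standard complex Gaussian entries. The function $\Phi(x)=p(x)v$ lies in $H^1$ almost surely, since its mean square $H^1$ norm is finite. At almost every $x$, $|\Phi|^2$ is exponentially distributed with mean one, and $|\nabla|\Phi||\le|p(\nabla p)v|$. The vector $p(\nabla p)v$ has mean square $\mathfrak e$. It is independent of $\Phi(x)$ because $p(\nabla p)p=0$.

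Let $\zeta_\delta$ be the function of $|\Phi|$ that rises logarithmically from $0$ at $|\Phi|=\delta^2$ to $1$ at $|\Phi|=\delta$. The preceding facts give

$$\mathbb E\int|\nabla\zeta_\delta|^2\le\frac{2}{|\ln\delta|}\int\mathfrak e .$$

We can therefore fix $v$ and a sequence $\delta\to0$ such that $\zeta_\delta\to1$ almost everywhere and $\nabla\zeta_\delta\to0$ in $L^2$.

Put $z=\Phi/|\Phi|$ and $\psi=\chi\zeta_\delta z$. Set $A=\mathrm{Im}\langle z,\nabla z\rangle$ where $|\Phi|>\delta^2$, and $A=0$ elsewhere. Then $\psi\in H^1$, $A\in L^2$, and

$$|(\nabla-iA)\psi|^2=\chi^2\zeta_\delta^2\,\mathfrak e+|\nabla(\chi\zeta_\delta)|^2.$$

Since $|\psi|\le1$, we may replace $A$ by a smooth potential at arbitrarily small cost.

The operator $\hat\gamma=\sum_j|\psi_j\rangle\langle\psi_j|$ on $L^2(\Omega)$ has the same nonzero spectrum as $\int\chi^2\zeta_\delta^2p\le1$. The variational principle for free fermions gives

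$$\mathrm{Tr}\,(H_A-\mu)\hat\gamma-\theta\,\mathrm{Tr}\,h(\hat\gamma)\ge-\mathrm{Tr}\,\mathcal F(H_A).$$

Now use Eq. (B2) and let $\delta\to0$, applying Fatou's lemma to the entropy. This proves Eq. (B3).

### 3. Proof of Theorem 2

**Upper bound.** Take $z=R^{-d/2}\sum_q\sqrt{\nu_q}\,e^{iq\cdot x}e_q$, with $q\in(2\pi/R)\mathbb Z^d$, $0\le\nu_q\le1$ and $\sum\nu_q=R^d$. Then $\gamma_p=\mathrm{diag}(\nu_q)$ and $\mathcal E\le\sum q^2\nu_q$. Hence $\limsup\varphi_R\le\varphi_{\rm id}$.

**Lower bound.** Extend $p$ by even reflection across the faces of $Q_R$. Let $\omega(x)=\prod_{m=1}^d\omega_1(x_m)$. Here $\omega_1(t)=\sin[\pi(t+1)/4]$ on $[-1,1]$, it equals one on $[1,R-1]$, and it falls symmetrically to zero at $R+1$.

Since $\omega_1(t)^2+\omega_1(-t)^2=1$ on $[-1,1]$, we have $\int\omega^2p=\gamma_p$ and $\int\omega^2\mathfrak e=\mathcal E$. Equation (B3) with $\chi=\omega$ gives

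$$\mathcal E-\theta\mathcal S\ge\mu R^d-\kappa(R+2)^d\,\mathcal P(\mu,\theta)-CR^{d-1}.\tag{B4}$$

Thus $\varphi\ge\mu-\kappa\mathcal P$. Choosing the ideal-gas value of $\mu$ proves (a). The scaling $\mathcal P(c\mu,c\theta)=c^{1+d/2}\mathcal P(\mu,\theta)$ proves (b).

**Part (c).** Take $\hat\gamma$ as above, with $d=2$ and $\chi=\omega$. For a unit vector $e$, let $D_e=e\cdot(-i\nabla-A)$ and $g(te)=\mathrm{Tr}\,\hat\gamma\,e^{itD_e}$. The operator $e^{itD_e}$ is a translation times a phase. The Cauchy–Schwarz inequality therefore gives

$$\int_{\mathbb R^2}|g|^2\le|\Omega|\,\mathrm{Tr}\,\hat\gamma^2\le|\Omega|\,\mathrm{Tr}\,\hat\gamma .$$

Let $Y$ be the radial function whose Fourier transform is $(b^2-q^2)_+$. It satisfies $\|Y\|_2^2=b^6/12\pi$. In polar coordinates, $\int Yg$ is the angular average of $\mathrm{Tr}\,\hat\gamma\,\Xi(D_e)$, where $\Xi(v)=\pi\int_{\mathbb R}|t|Y(t)e^{itv}dt$.

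The angular average of $\Xi(e\cdot q)$ equals $(b^2-q^2)_+$. This Abel equation has the unique even continuous solution

$$\Xi(v)=b^2-2v^2+2|v|\,(v^2-b^2)_+^{1/2}\ \ge\ b^2-2v^2.$$

Consequently,

$$b^2\,\mathrm{Tr}\,\hat\gamma-\mathrm{Tr}\,H_A\hat\gamma\le\int Yg\le b^3\big(|\Omega|\,\mathrm{Tr}\,\hat\gamma/12\pi\big)^{1/2}.$$

Letting $\delta\to0$ and $R\to\infty$ gives $\varphi(0)\ge b^2-b^3/\sqrt{12\pi}$. At $b^2=16\pi/3$ the right side equals $16\pi/9$. ∎

## Appendix C: Lower bound on the free energy

Fix $R$. Choose $L=Rk^{1/d}(1+o(1))$ so that every fixed power of two eventually divides $L$. Put $a=R/L$, and note that $M/N\to R^d$. We pass to subsequences freely, starting from one that realizes $\liminf f/T_0$.

There are at most $e^{C\sqrt M}$ diagrams. Equations (2) and (A1) therefore give, for the dominant diagram $\lambda$,

$$\frac f{T_0}\ge\frac NM\Big[\varepsilon-\theta\,\frac{S_\lambda}N-\theta\sum_jh(\nu_j)\Big]-o(1),\qquad\nu_j=\frac{\lambda_j}N\le1 .\tag{C1}$$

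Here $\varrho$ is the Gibbs state, or a ground state, on the site-symmetric part of $[\lambda]$. Its entropy is $S_\lambda$, and its scaled energy is

$$\varepsilon=\frac{\langle H\rangle}{NT_0}=(1+o(1))\,a^{d-2}\sum_{\langle x,y\rangle}D(x,y).$$

We may assume that the bracket in Eq. (C1) stays bounded above, since otherwise there is nothing to prove.

We realize $[\lambda]$ as the highest-weight vectors of weight $\lambda$ in $(\ell^2)^{\otimes M}$. Each atom $i$ then carries an auxiliary index $j_i$, and exactly $\lambda_j$ atoms have index $j$. Site symmetry implies that $\lambda$ has at most $L^d$ rows.

### 1. Few rows matter

For $r\le L^d$, divide the cube into at most $r$ rectangular blocks with sides at most $\ell\le CLr^{-1/d}$. By Eqs. (A2) and (A4), the mean number of boxes outside the first row of $\xi^B$ is at most $nd\ell^2\sum_{\langle x,y\rangle\subset B}D$. The dominance property of Appendix A then gives, for all $r\ge1$,

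$$\sum_{j>r}\nu_j\le C\varepsilon\,r^{-2/d}.\tag{C2}$$

Summation by parts yields $\sum\nu_j\ln j\le C+C\ln(1+\varepsilon)$.

We use two entropy inequalities. The first is $h(\nu_j)\le2\nu_j\ln j+j^{-2}$. The second is Gibbs' inequality,

$$S_\lambda\le\langle K\rangle+\ln\mathrm{Tr}\,e^{-K}.\tag{C3}$$

With $K=2\sum_i\ln j_i$, they show that both entropy terms in Eq. (C1) are at most $C+C\ln(1+\varepsilon)$. Hence $\varepsilon$ is bounded.

We may now assume that $\varepsilon$ and all the $\nu_j$ converge, and we use the same letters for the limits. By Eq. (C2), $\sum\nu_j=R^d$ and $\sum h(\nu_j)$ converges to its value at the limit.

### 2. The textures carry no entropy

We may assume that $n\to\infty$ or that $n$ is constant. Group the atoms into blocks of $b$ atoms. Use single sites in the first case, and cubes of fixed dyadic side in the second. Let $\Pi_B$ symmetrize block $B$.

Restrict the indices to $j\le L^d$, and take $K=\sum_BK_B$ in Eq. (C3), with

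$$K_B=2\sum_{i\in B}1_{j_i>r}\ln j_i+b\ln(L^d)\,(1-\Pi_B).$$

The symmetric subspace contributes at most $(b+1)^r\prod_{j\ge2}(1-j^{-2})^{-1}=2(b+1)^r$ to $\mathrm{Tr}\,e^{-K_B}$. Its complement contributes at most one. Thus

$$\frac{S_\lambda}M\le\frac{\ln[3(b+1)^r]}b+C\sum_{j>r}\nu_j\ln j+d\ln L\ \overline{\langle1-\Pi_B\rangle},$$

where the bar is the average over blocks.

The last term vanishes for single sites. For fixed $b$, the block Hamiltonian has a gap above the symmetric states that depends only on the block. The last term is then $O(k^{-2/d}\ln k)$. Letting $k$, $b$ and $r$ tend to infinity in this order gives $S_\lambda/N\to0$.

### 3. A classical field emerges

This step is a mean-field limit in the spirit of Ref. [21]. For each dyadic subcube $B\subset Q_R$, let $X_B^{jj'}$ be the average of $|j'\rangle\langle j|$ over its atoms. These operators have norm at most one, and their commutators are $O(1/M)$.

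Along a diagonal subsequence, all their joint moments converge. The limit is a positive functional on a commutative algebra with bounded generators. By the spectral theorem, it is the expectation $\mathbb E$ for a random family of matrices $\rho_B$. Almost surely:

- each $\rho_B$ is positive and has trace at most one;
- each $\rho_B$ is the average of the matrices of its dyadic children;
- $\rho_{Q_R}=R^{-d}\,\mathrm{diag}(\nu_j)$, because $\varrho$ has definite weight and is annihilated by the raising operators.

Let $\rho_m(x)$ be the step function defined by the cubes of generation $m$. It is a bounded martingale, so it converges in $L^2$ to some $p(x)\ge0$. This limit has $\int p=\mathrm{diag}(\nu_j)$, and hence $\mathrm{Tr}\,p=1$ almost everywhere.

Now write $\tau=\sum_{jj'}|j\rangle\langle j'|\otimes|j'\rangle\langle j|$. By Eq. (C2), this sum can be truncated uniformly in $k$. For cubes $B,B'$ of one generation, it follows that

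$$\underset{x\in B,\ y\in B'}{\mathrm{average}}\ D(x,y)\longrightarrow\mathbb E\,[1-\mathrm{Tr}\,\rho_B\rho_{B'}].\tag{C4}$$

Taking $B'=B$ and using Eq. (A4) gives $\mathbb E\int(1-\mathrm{Tr}\,\rho_m^2)\le C4^{-m}$. Therefore $p(x)$ is a rank-one projector almost everywhere.

### 4. Its energy

Let $\varepsilon_e$ be the limiting contribution to $\varepsilon$ of the bonds along the axis $e$. Let $t=2^{-m_0}R$, which corresponds to $l=t/a$ lattice steps. Along straight lines, Eq. (A3) gives

$$a^d\sum_xD(x,x+le)\le t^2(\varepsilon_e+o(1)).$$

Take $B'=B+te$ of generation $m\ge m_0$, and apply Eq. (A3) to the sites $x\in B$, $x+le$ and $y\in B'$. Minkowski's inequality and Eqs. (A4) and (C4) give

$$\Big(\mathbb E\int[1-\mathrm{Tr}\,\rho_m(x)\rho_m(x+te)]\,dx\Big)^{1/2}\le t\sqrt{\varepsilon_e}+C2^{-m}.$$

The integral runs over $x$ with both points in $Q_R$. For rank-one projectors, $1-\mathrm{Tr}\,pp'=\frac12\|p-p'\|_{\rm HS}^2$. Letting $m\to\infty$ and summing over the axes, we find

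$$\mathbb E\sum_e\int\frac{\|p(x+te)-p(x)\|^2_{\rm HS}}{2t^2}\,dx\le\varepsilon .$$

Let $t\to0$. By Fatou's lemma and weak compactness of the difference quotients, some realization $p$ lies in $H^1$ and has $\mathcal E[p]\le\varepsilon$. It is admissible, and $\mathcal S[p]=\sum h(\nu_j)$. Equation (C1) now gives $\liminf f/T_0\ge\varphi_R(\theta)$. ∎

## Appendix D: Upper bound on the free energy

Independent cubes would cost far too much energy at their boundaries. We instead join them coherently, reserving a small fraction of the $N$ spin states for the joints.

Fix $R\ge2$, an admissible field $p$, and a width $w$ with $\eta=(9w)^d\le1/4$. Put $\alpha=1-2\eta$, $L=\lfloor R(\alpha k)^{1/d}\rfloor$ and $a=R/L$.

Define an angle $\beta(x)$ that equals $\pi/2$ within distance $w$ of $\partial Q_R$, vanishes beyond distance $2w$, and is linear in the distance in between. Let

$$\gamma'=\int_{Q_R}\cos^2\!\beta\ p,$$

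with eigenvalues $\nu'_1\ge\nu'_2\ge\dots$. Fix $0<\delta\le\eta/4$, and choose $r$ with $\sum_{j>r}\nu'_j<\delta$.

### 1. A product state of the ferromagnet

Sample $p$ on a lattice of spacing $a$ with a uniformly random offset. The mean of $\sum_{\langle x,y\rangle}(1-\mathrm{Tr}\,p_xp_y)$ is at most $a^{2-d}\mathcal E[p]$. The sampled step function tends to $p$ in mean $L^1$ norm.

By Markov's inequality, we can choose offsets for which the bond sum is at most $(1+\delta)a^{2-d}\mathcal E[p]$ and $a^d\sum_x\cos^2\!\beta_x\,p_x\to\gamma'$. Here $\beta_x$ is evaluated at the center of the lattice cell. Write $p_x=|z_x\rangle\langle z_x|$.

Fill a large cube with mirror images of this tile, using $\lceil k^{2/d}\rceil$ tiles per side. The error in Eq. (2) is then $o(T_0)$, and there are $O(N^2)$ tiles. Neighboring sites in different tiles have the same $p_x$.

We next introduce *groups* $g$, with real amplitudes $\chi_g(x)$ obeying $\sum_g\chi_g^2=1$.

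- Each tile has one *bulk group*, with amplitude $\cos\beta_x$ on that tile.
- Each $q\in\mathbb Z^d$ labels a *joint group*. Its amplitude at the rescaled position $x$ is $\sin\beta_x\prod_m\cos[\pi(x_m-wq_m)/2w]$ when all $|x_m-wq_m|<w$, and zero otherwise.

Let $\mathfrak h\subset\ell^2$ be spanned by the $z_x$ and by the first $r$ eigenvectors of $\gamma'$. Put every atom at site $x$ in the state

$$Z_x=\bigoplus_g\chi_g(x)\,z_x\ \in\ \bigoplus_g\mathfrak h ,$$

and call the product state $\Psi$. On a bond,

$$\langle1-\tau\rangle=1-|\langle Z_x,Z_y\rangle|^2\le1-\mathrm{Tr}\,p_xp_y+\sum_g[\chi_g(x)-\chi_g(y)]^2 .$$

The last sum is $O(a^2/w^2)$ and vanishes away from the tile boundaries. The ferromagnetic energy per atom is therefore at most

$$T_0\,\alpha^{-2/d}R^{-d}\big[(1+\delta)\mathcal E[p]+CR^{d-1}/w+o(1)\big].\tag{D1}$$

### 2. Its Young diagrams

One copy of $U(\mathfrak h)$ acts on each group. Under these actions, the Hilbert space of all atoms decomposes as

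$$\bigoplus_{\boldsymbol\lambda}K_{\boldsymbol\lambda}\otimes\bigotimes_gW_{\lambda^g}(\mathfrak h),\qquad K_{\boldsymbol\lambda}=\mathrm{Ind}\bigotimes_g[\lambda^g].$$

The space $K_{\boldsymbol\lambda}$ is a direct sum over assignments of atoms to groups. The labels $\boldsymbol\lambda=(\lambda^g)$ commute with all permutations.

Divide the $N$ spin states into $3^d$ sets of size $N_1=\lceil(3w)^dN\rceil$ and one set of size $N_0=(1-\eta+o(1))N$. All bulk groups use the last set. The joint group $q$ uses the set labeled by $q$ modulo 3. Write $N_g$ for the size of the set used by group $g$.

For large $k$, the support of a joint group contains fewer than $N_1$ atoms. Its diagram automatically has $\lambda^g_1\le N_1$.

For a bulk group with diagram $\lambda$, we adapt the spectrum-estimation argument of Ref. [22]. Let $\mathfrak h_r$ be the span of the first $r$ eigenvectors of $\gamma'$. Let $\xi$ be the highest weight for $U(\mathfrak h_r)$, and let $m_\perp$ count the atoms of the group outside $\mathfrak h_r$. These labels commute with $\lambda$ and with each other. The branching rule gives

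$$\lambda_j\ge\xi_j,\qquad\sum_j(\lambda_j-\xi_j)=m_\perp .$$

By Schur's lemma, the projector onto $\xi$ equals $\dim W_\xi$ times the unitary average of the projector onto its highest-weight vectors. Consequently,

$$\mathrm{Prob}(\xi)\le\dim W_\xi(\mathbb C^r)\ \sup_{(v_j)}\mathrm{Prob}\big(v_j\text{ is occupied by }\xi_j\text{ atoms for all }j\le r\big),$$

where $(v_j)$ runs over orthonormal bases of $\mathfrak h_r$.

In the product state, each occupation number is a sum of $O(N)$ independent Bernoulli variables, with mean $\alpha N\langle v_j,\gamma'v_j\rangle+o(N)$. By Hoeffding's inequality, a deviation of $N^{2/3}$ has probability at most $2e^{-N^{1/3}/C}$. The same applies to $m_\perp$. The dimensions $\dim W_\xi$, the number of weights $\xi$ and the number of tiles are all polynomial in $N$.

Hence, with probability tending to one, every bulk group satisfies

$$m_\perp\le2\delta N,\qquad\xi_j=\alpha N\langle v_j,\gamma'v_j\rangle+o(N)\tag{D2}$$

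for some basis $(v_j)$. In that event $\lambda_1/N_0\le1-\eta/3$.

On $(0,1-\eta/3]$, the derivative $h'$ is bounded below by a constant $-C_\eta$. Concavity gives $h(ct)\ge c\,h(t)$ for $0\le c\le1$, and also $\sum_{j\le r}h(\langle v_j,\gamma'v_j\rangle)\ge\sum_{j\le r}h(\nu_j')$. Equation (A1) therefore yields

$$\ln\dim W_{\lambda'}(\mathbb C^{N_0})\ge\alpha N\sum_{j\le r}h(\nu_j')-(C_\eta\delta+o(1))N .\tag{D3}$$

The energy is nonnegative and commutes with $\boldsymbol\lambda$. So some $\boldsymbol\lambda$ satisfying Eq. (D2) has a normalized component of $\Psi$ that obeys the bound (D1). Let $\sigma$ be the reduced state of this component on $K_{\boldsymbol\lambda}$.

### 3. Returning to the SU(N) spins

Since $\lambda_1^g\le N_g$ for every group, the tensor power of $\bigoplus_g\mathbb C^{N_g}$ contains

$$(\mathrm{sgn}\otimes K_{\boldsymbol\lambda})\otimes\bigotimes_gW_{(\lambda^g)'}(\mathbb C^{N_g}).$$

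This embedding respects the assignment of atoms to groups. Put $\sigma$ on the first factor and the maximally mixed state on the others. Then $\langle1+P\rangle$ equals the former $\langle1-\tau\rangle$, and an atom at $x$ occupies only groups with $\chi_g(x)\neq0$.

Finally, erase the group labels by mapping each $\mathbb C^{N_g}$ onto its set of spin states in $\mathbb C^N$. Distinct groups that share a set are never present on the same site or on neighboring sites. The map is therefore an isometry on the support of our state. It also preserves $\langle P_{ii'}\rangle$ on sites and on bonds.

We have obtained a state of the model (1) whose energy obeys Eq. (D1) and whose entropy per tile is at least (D3). A tile contains $(\alpha+o(1))R^dN$ atoms. Applying the variational principle, and then letting $\delta\to0$ and $r\to\infty$, gives

$$\limsup\frac f{T_0}\le R^{-d}\Big[\alpha^{-2/d}\big(\mathcal E[p]+CR^{d-1}/w\big)-\theta\,\mathrm{Tr}\,h(\gamma')\Big].\tag{D4}$$

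### 4. Removing the joints

Choose $p$ so that $\mathcal E-\theta\mathcal S$ is within one of its infimum. The plane-wave bound and Eq. (B4) at temperature $2\theta$ imply $\mathcal E[p]\le CR^d$.

Let $\gamma''=\gamma_p-\gamma'$ and $X=(\gamma'^{1/2},\gamma''^{1/2})$. Then $XX^\dagger=\gamma_p$, while $X^\dagger X$ has diagonal blocks $\gamma'$ and $\gamma''$. Concavity gives

$$\mathcal S[p]\le\mathrm{Tr}\,h(\gamma')+\mathrm{Tr}\,h(\gamma'').$$

Apply Eq. (B3) with $\chi=\omega\sin\beta$, where $\beta$ is extended by reflection. This cutoff is supported in a volume $O(R^{d-1})$. Taking $\mu=0$ and temperature $R^{1/d}$ gives

$$\mathrm{Tr}\,h(\gamma'')\le R^{-1/d}\big(\mathcal E[p]+CR^{d-1}/w\big)+CR^{d-1/2}=o(R^d).$$

In Eq. (D4), let $R\to\infty$ along a sequence realizing $\liminf\varphi_R$, and then let $w\to0$. The result is $\limsup f/T_0\le\liminf_R\varphi_R(\theta)$, which completes the proof of Theorem 1. ∎
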